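\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-uniqueness of ground states]{Non-uniqueness of ground states for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider ground states, that is, least action solutions, of the equation $(-\Delta_p)^su+u^{p-1}=u^{q-1}$ in $\R^n$ and of the Dirichlet problem for $(-\Delta_p)^su=u^{q-1}$ in a ball. They are known to be unique if $s=1$ or $p=2$. We prove that uniqueness fails in general. In every dimension, for every fixed value of $sp\in(0,n)$ and all large $p$, there are subcritical exponents $q$ for which the problem has two different positive radial ground states. The number of such exponents tends to infinity with $p$. Thus the optimizers of the fractional Gagliardo--Nirenberg inequality, and of the fractional Poincar\'e--Sobolev inequality in a ball, need not be unique modulo symmetries. The proof reduces both problems to a translation invariant functional on the line with a piecewise linear potential.
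\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
The fractional $p$-Laplacian $(-\Delta_p)^s$, $0<s<1<p$, is the derivative of the functional $p^{-1}E$, where
\[
E(u)=\int_{\R^n}\int_{\R^n}\frac{|u(x)-u(x')|^p}{|x-x'|^{n+sp}}\,dx\,dx'.
\]
Let $sp<n$ and $p<q<p^*=np/(n-sp)$, and let $\Omega$ be a ball centred at the origin. The two basic nonlinear problems for this operator are
\begin{gather}
(-\Delta_p)^su+u^{p-1}=u^{q-1}\quad\text{in }\R^n,\label{I}\\
(-\Delta_p)^su=u^{q-1}\quad\text{in }\Omega,\qquad u=0\quad\text{outside }\Omega.\label{II}
\end{gather}
A \emph{ground state} is a nonnegative weak solution which minimizes the quotient $(E(u)+\|u\|_p^p)\|u\|_q^{-p}$ or, for \eqref{II}, the quotient $E(u)\|u\|_q^{-p}$ among functions vanishing outside $\Omega$. Up to symmetries, ground states are the optimizers of the sharp inequalities
\begin{equation}\label{GN}
\|u\|_q^p\le C\,E(u)^{\vartheta}\|u\|_p^{p(1-\vartheta)},\qquad
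\|u\|_{L^q(\Omega)}^p\le C\,E(u),
\end{equation}
where $\vartheta=ns^{-1}(p^{-1}-q^{-1})$. Their existence is elementary. The main question is whether they are unique (up to translations in the case \eqref{I}).

The answer is positive in both limiting situations. In the local case $s=1$ it is due to M.~K.~Kwong \cite{Kw} and to B.~Gidas, W.-M.~Ni and L.~Nirenberg \cite{GNN} for $p=2$; see \cite{ST,AY} for other $p$. In the nonlocal case with $p=2$, uniqueness for \eqref{I} was proved by R.~L.~Frank, E.~Lenzmann and L.~Silvestre \cite{FL,FLS}, after the work \cite{AT} on the Benjamin--Ono equation. For \eqref{II} with $p=2$ we refer to \cite{FW}, and to \cite{DIS,DMIS} for related results in other symmetric domains. We also mention the simplicity of the first eigenvalue, which is the case $q=p$ \cite{LL}, and the local result \cite{BL} for $q$ close to $p$. Familiar examples of non-uniqueness rely either on the shape of the domain \cite{Da} or on a competition between several powers \cite{DDG}.

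For $s<1$ and $p\ne2$, neither ordinary differential equations nor the oscillation theory of \cite{FL,FLS} are available; see the survey \cite{MS} for the background. To our knowledge the uniqueness question has remained open in this setting. We answer it in the negative.

The result (Theorem~\ref{main}) is as follows. \emph{Fix the dimension $n\ge1$ and the value of $sp\in(0,n)$. For all sufficiently large $p$, each of the problems \eqref{I}, \eqref{II} has two different positive radially nonincreasing ground states for some $q\in(p^*-1,p^*)$. The number of such exponents $q$ tends to infinity as $p\to\infty$.} Both solutions are global minimizers.

\medskip
{\bf 1.2.}
Sections~2 and 3 deal with the energy alone. In Section~2 we express it through the distribution function of $u$, with $y=\ln u$ as the independent variable. Dilations then become translations of the line. For large $p$, almost all of the energy comes from pairs of points with $u(x')/u(x)$ close to $\kappa=sp/n$. In the variable $y$ this is an interaction at the fixed distance $T=\ln(1/\kappa)$.

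The resulting model functional is studied in Section~3. Its almost minimizers live near a progression with step $T$. The important fact (Proposition~\ref{front}) is that such a function cannot carry a small detached piece above its main part. Hence it cannot climb its progression continuously.

\medskip
{\bf 1.3.}
In Sections~4 and 5 we return to \eqref{I} and \eqref{II}. The term $\|u\|_p^p$ and the Dirichlet condition turn out to act in the same way. Together with the defect $p^*-q$ they produce a potential on the line which is convex and piecewise linear, with corners spaced by $T$ (Theorem~\ref{red}).

We show in Section~5 that the progression is pinned at these corners, so a ground state cannot slide along the line either. On the other hand, it has to move upwards as $q$ approaches $p^*$. Therefore it jumps, and at a jump there are two ground states.

Some of the tools are borrowed. The lower bound in \eqref{Ibound} is the inequality on which O.~Savin and E.~Valdinoci \cite{SV} based their proof of the fractional Sobolev inequality. Lemma~\ref{loc} is a version of the strict subadditivity argument of P.-L.~Lions \cite{Li}. The obstruction in Proposition~\ref{front} is analogous to the Peierls--Nabarro barrier for lattice solitons \cite{KC}.

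\medskip
{\bf 1.4.}
The scope of the result is limited in several ways. The threshold for $p$ is not explicit, and $s$ is small because $sp$ is fixed. We do not decide whether uniqueness holds for moderate $p\neq2$, or for the remaining exponents $q$. Nothing is claimed about the optimizers of the Sobolev inequality itself, where $q=p^*$ and the potential is absent.

\section{The energy in terms of level sets}

In this section we fix the notation and rewrite $E$ as an integral over pairs of levels.

\medskip
{\bf 2.1.}
The dimension $n$ and the number $\kappa\in(0,1)$ are fixed, and $p$ is large. We set
\[
s=\kappa n/p,\quad r=1-\kappa,\quad T=\ln(1/\kappa),\quad \sigma=p^{-1/2},\quad \delta=p^{-2/5},\quad l=\ln p.
\]
Thus $p^*=p/r$, and $sp=\kappa n$ does not depend on $p$. Positive constants $C,c$ depend only on $n$ and $\kappa$ unless otherwise indicated. The symbol $o(1)$ refers to $p\to\infty$, and $O(p^{-\infty})$ denotes a quantity that decays faster than every power of $p$.

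We quote two facts about functions $u\in L^{p^*}(\R^n)$. The first is the Sobolev inequality $\|u\|_{p^*}^p\le C(n,s,p)E(u)$; see \cite[Section~6]{DPV}. The second is that the symmetric decreasing rearrangement of $|u|$ does not increase $E$; see \cite{AL} and \cite[Appendix~A]{FS}. Because of it, we may look for ground states in the class $\cK$ of nonnegative, radial, nonincreasing functions in $L^{p^*}(\R^n)$.

For $u\in\cK$ put
\[
V(\tau)=|\{u>\tau\}|,\qquad B(y)=e^{p^*y}V(e^y).
\]
Then for every $m>0$
\begin{equation}\label{norm}
\|u\|_m^m=m\int_\R B(y)e^{(m-p^*)y}\,dy.
\end{equation}

\medskip
{\bf 2.2.}
For $a>a'\ge0$, the number $(a-a')^p$ is the integral of $p(p-1)(\tau-\tau')^{p-2}$ over $a'\le\tau'<\tau<a$. Hence
\[
E(u)=2p(p-1)\iint_{0<\tau'<\tau}(\tau-\tau')^{p-2}I(\tau,\tau')\,d\tau\,d\tau',
\]
where $I(\tau,\tau')$ is the integral of $|x-x'|^{-n-sp}$ over the set $u(x)>\tau$, $u(x')\le\tau'$.

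Write $V=V(\tau)$, $V'=V(\tau')$ and $c_0=\kappa^{-1}v_n^{1+\kappa}$, where $v_n$ is the volume of the unit ball. The integral of $|x-x'|^{-n-sp}$ in $x'$ over the exterior of a ball of volume $V'$ is smallest when $x$ is its centre. It then equals $c_0V'^{-\kappa}$. On the other hand, $|x-x'|$ is at least the difference of the radii of the two level sets. Therefore
\begin{equation}\label{Ibound}
c_0VV'^{-\kappa}\le I(\tau,\tau')\le c_0VV'^{-\kappa}\bigl(1-(V/V')^{1/n}\bigr)^{-sp}.
\end{equation}

Introduce the function
\[
h(t)=-\ln(1-e^{-t})+\kappa t/r-h_0,\qquad t>0,\qquad h_0=-\ln r+\kappa T/r>0.
\]
It satisfies $h''>0$ and $h(T)=h'(T)=0$. If $\tau=e^y$ and $\tau'=e^{y-t}$, then
\begin{equation}\label{edge}
(\tau-\tau')^pVV'^{-\kappa}=e^{-ph_0-ph(t)}B(y)B(y-t)^{-\kappa}.
\end{equation}
Here and below $0\cdot\infty=0$. Define a probability density $w$ on $(0,\infty)$ and a constant $N$ by
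\[
w(t)=Z^{-1}e^{-ph(t)}e^{-t}(1-e^{-t})^{-2},\qquad N=2c_0\,p(p-1)Ze^{-ph_0}.
\]
The change of variables $(\tau,\tau')\mapsto(y,t)$ gives the following representation.

\begin{lemma}\label{rep}
For $u\in\cK$,
\[
E(u)=N\int_\R\int_0^\infty w(t)B(y)B(y-t)^{-\kappa}\Psi(y,t)\,dt\,dy,
\]
where $1\le\Psi\le\bigl(1-(V(e^y)/V(e^{y-t}))^{1/n}\bigr)^{-sp}$.
\end{lemma}

Let $W=[T-\delta,T+\delta]$. Laplace's method shows that $c\sigma\le Z\le C\sigma$ and $\int_Ww\to1$. Moreover, for $t\in W$,
\begin{equation}\label{w}
\frac c\sigma e^{-C(t-T)^2/\sigma^2}\le w(t)\le \frac C\sigma e^{-c(t-T)^2/\sigma^2},\qquad |(\ln w)'(t)|\le Cp^{3/5}.
\end{equation}

\section{The model functional}

We now keep only the distances $t\in W$ in Lemma~\ref{rep} and replace $\Psi$ by $1$.

\medskip
{\bf 3.1.}
For a nonnegative $b\in L^1(\R)$ put
\[
P_b(y)=\int_Ww(t)b(y-t)^{-\kappa}dt,\qquad \cE(b)=\int_\R b\,P_b\,dy.
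\]
No monotonicity is required of $b$. The functional $\cE$ is translation invariant and homogeneous of degree $r$. Let $S$ be its infimum under the condition $\int b=1$, so that $\cE(b)\ge S(\int b)^r$. We denote by $\cB$ the set of all $b$ with $\cE(b)\le S$.

Let $\bar b(y)=\int_Ww(t)b(y-t)dt$. By Jensen's inequality and \eqref{w},
\begin{equation}\label{Jen}
P_b(y)\ge\tfrac12\,\bar b(y)^{-\kappa}\ge c\,\sigma^\kappa\Bigl(\int_{y-W}b\Bigr)^{-\kappa}.
\end{equation}

\begin{lemma}\label{Sorder}
We have $c\sigma^\kappa\le S\le C\sigma^\kappa$. In particular, $\int b\le1$ for $b\in\cB$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{Jen}. For the upper bound take $b=\sum_{j\ge0}b_j$, where $b_j(y)=2^{-j}e^{-|y+jT|/\sigma}$. Then $\int b=4\sigma$ and
\[
b(y-t)\ge b_{j+1}(y-t)\ge\tfrac12e^{-|t-T|/\sigma}b_j(y).
\]
By \eqref{w}, $P_b\le Cb_j^{-\kappa}$ for every $j$. Hence $\cE(b)\le C\sum_j\int b_j^r\le C\sigma$, and $S\le C\sigma^{1-r}$.
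\end{proof}

\medskip
{\bf 3.2.}
For a continuous potential $\Phi\ge0$ set
\[
\Lambda(\Phi)=\sup_{b\in\cB}\int be^{-\Phi}dy .
\]
Then $\Lambda(\Phi)\le\Lambda(0)=1$. For a probability measure $\mu$ and a function $\chi$ with values in $[0,1]$ put
\[
D(\chi,\mu)=\|\chi\|_{L^{1/r}(\mu)}+\|1-\chi\|_{L^{1/r}(\mu)} .
\]
This number is a weakly continuous function of the distribution of $\chi$. By Minkowski's inequality $D\ge1$, with equality only if $\chi$ is constant $\mu$-almost everywhere.

\begin{lemma}\label{loc}
Let $b\in\cB$, $M=\int be^{-\Phi}>0$ and $d\mu=M^{-1}be^{-\Phi}dy$. Let $0<\chi<1$. Suppose that the functions $\ln\chi$ and $\ln(1-\chi)$ change by at most $\eps$ under every shift by $t\in W$. Then
\[
D(\chi,\mu)\le e^{\eps\kappa/r}\bigl(\Lambda(\Phi)/M\bigr)^r .
\]
\end{lemma}

\begin{proof}
Since $\chi(y)^{1/r}\chi(y-t)^{-\kappa/r}\le e^{\eps\kappa/r}\chi(y)$ for $t\in W$, we have $\cE(\chi^{1/r}b)\le e^{\eps\kappa/r}\int\chi bP_b$. By homogeneity,
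\[
M^r\|\chi\|_{L^{1/r}(\mu)}=\Bigl(\int\chi^{1/r}be^{-\Phi}\Bigr)^r\le\Lambda(\Phi)^rS^{-1}\cE(\chi^{1/r}b).
\]
It remains to add the same estimates for $1-\chi$.
\end{proof}

\begin{lemma}\label{tight}
For every $\eps>0$ there is $L$, independent of $p$, such that $\Lambda(\Phi)\ge(1-\eps)\exp(-\max_J\Phi)$ for every $\Phi$ and every interval $J$ of length $2L$.
\end{lemma}

\begin{proof}
Choose $b\in\cB$ with $\int b\ge1-1/L$ and translate it so that its median is $0$. Apply Lemma~\ref{loc} with $\Phi=0$ and $\chi(y)=(1+e^{-y/L})^{-1}$. This gives $D(\chi,\mu)\le1+C/L$.

Along any sequence with $L\to\infty$, whatever the values of $p$, every weak limit of the distributions of $\chi$ is therefore a point mass. Because of the median, it is located at $1/2$. Hence $\int_{-L}^Lb\ge1-\eps$ for large $L$, uniformly in $p$. Now translate $[-L,L]$ onto $J$.
\end{proof}

\medskip
{\bf 3.3.}
The next statement excludes a small detached piece at the upper end of an almost minimizer. Such a piece would force the part of $b$ at distance $T$ below it to be spread out, and this costs a definite amount of energy.

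\begin{proposition}\label{front}
There is $a\in(0,1/10)$ such that, for large $p$, no $b\in\cB$ and $Y\in\R$ satisfy
\begin{equation}\label{forb}
\int_\R b\ge1-a,\qquad \int_Y^\infty b\le3a,\qquad\int_{Y+2\delta}^\infty b\ge a .
\end{equation}
\end{proposition}

\begin{proof}
Assume \eqref{forb}. Let $A=(Y,\infty)\cup A_1$, where $A_1\subset(Y-T+\delta,\infty)$ is measurable. Let $b'$ equal $b$ outside $A$ and zero on $A$. Then $P_{b'}=P_b$ on $(-\infty,Y]$. Since $\int b'\le1$,
\[
S-\int_AbP_b\ge\cE(b')\ge S\int b'\ge S\Bigl(1-4a-\int_{A_1}b\Bigr).
\]
Thus
\begin{equation}\label{cut}
\int_AbP_b\le S\Bigl(4a+\int_{A_1}b\Bigr).
\end{equation}
Take $A_1=\emptyset$ first. The last condition in \eqref{forb} then yields a point $y_*\ge Y+2\delta$ with $P_b(y_*)\le4S$.

By Lemma~\ref{Sorder} we can fix $K=K(n,\kappa)$ so that $\frac12(K\sigma/2)^\kappa\ge2S$. Let $J$ be the interval $|y-y_*+T|\le K\sigma$. For large $p$ we have $K\sigma<\delta$, so $J\subset(Y-T+\delta,\infty)$. The bound on $P_b(y_*)$ and \eqref{w} give $\int_Jb^{-\kappa}\le C\sigma^{1+\kappa}$. Hence there is $c_1=c_1(n,\kappa)>0$ such that $b\ge c_1/\sigma$ on $J$ outside a set of measure $K\sigma/2$.

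Further, $\int\bar b\le1$, so $\bar b\le2/(K\sigma)$ outside a set of measure $K\sigma/2$. At such points $P_b\ge2S$ by \eqref{Jen}.

We have found a set $A_1\subset J$ with $|A_1|\ge K\sigma$ on which $b\ge c_1/\sigma$ and $P_b\ge2S$. For this set \eqref{cut} gives $c_1K\le\int_{A_1}b\le4a$. Since $c_1$ and $K$ do not depend on $a$, this is impossible for small $a$.
\end{proof}

\section{Reduction to the model}

Our aim here is to show that both problems \eqref{I} and \eqref{II} are asymptotically equivalent to the computation of $\Lambda(\Phi)$ for an explicit potential.

\medskip
{\bf 4.1.}
A dilation changes the coefficient of $\|u\|_p^p$ in the first problem and the radius of $\Omega$ in the second. We use this freedom as follows. A function $u\in\cK$ is called \emph{admissible} if
\[
E(u)+N\|u\|_p^p\le NS
\]
in the case \eqref{I}, and if
\[
E(u)\le NS,\qquad u=0\ \text{ outside }\Omega,\qquad |\Omega|=N^{-1/\kappa}
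\]
in the case \eqref{II}. An admissible function with the largest norm $\|u\|_q$ is called a \emph{maximizer}.

Fix $p$ and a compact interval $Q\subset(p,p^*)$. Admissible functions are bounded in $L^p\cap L^{p^*}$. By monotonicity they are dominated by a multiple of $\min\{|x|^{-n/p},|x|^{-n/p^*}\}$. The $q$-th powers of this function, $q\in Q$, have a common integrable majorant. By Helly's theorem and Fatou's lemma, every sequence of admissible functions has a subsequence converging almost everywhere to an admissible function. Dominated convergence now shows that maximizers exist, and that the set of pairs $(q,u)$, where $q\in Q$ and $u$ is a maximizer, is sequentially compact.

A maximizer minimizes the corresponding quotient. Its Lagrange multiplier is determined by $\|u\|_q$. So one and the same dilation and constant factor turn all maximizers for a given $q$ into ground states.

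\medskip
{\bf 4.2.}
We next find an envelope for the functions $B$. For $0<\alpha<\kappa/r$ put
\[
h^*(\alpha)=\max_{t>0}(\alpha t-h(t)).
\]
Then $h^*(\alpha)=\alpha T+O(\alpha^2)$ as $\alpha\to0$. Let $\alpha_k=\kappa^k/r$, and define affine functions $\ell_k(y)=\alpha_k(d_k-y)$, $k\ge1$, by
\[
d_1=0,\qquad d_{k+1}=d_k+h^*(\alpha_{k+1})/\alpha_{k+1}.
\]
Then $d_k=kT+d+O(\kappa^k)$ for some constant $d$, and
\begin{equation}\label{rec}
\ell_{k+1}(y)=\max_{t>0}\bigl(\kappa\ell_k(y-t)-h(t)\bigr).
\end{equation}
We set
\[
\beta(y)=\sup_{k\ge1}\ell_k(y),\qquad \gamma(y)=\sup_{k\in\Z}\alpha_k(kT+d-y).
\]
These functions do not depend on $p$. The function $\beta$ is positive and convex, and $-\kappa/r\le\beta'\le0$. It follows from \eqref{rec} that
\begin{equation}\label{Delta}
\Delta(y,t):=\beta(y)-\kappa\beta(y-t)+h(t)\ge0,\qquad y\in\R,\ t>0.
\end{equation}

The function $\gamma$ is affine with slope $-\alpha_k$ on $[\xi_k-T,\xi_k]$, where $\xi_k=kT+d-\kappa T/r$. Its corners form the progression $\Gamma=\xi_0+T\Z$. Also
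\begin{equation}\label{gam}
\gamma(y)=\kappa\gamma(y-T),\qquad ce^{-y}\le\gamma(y)\le Ce^{-y},\qquad|\gamma'(y)|\le Ce^{-y}.
\end{equation}
For large $y$, only the indices with $|kT-y|\le C$ matter in either supremum. Indeed, the terms with smaller $k$ are negative, and those with larger $k$ are less than $\gamma(y)/2$. For the relevant indices the corresponding terms differ by $O(\kappa^{2k})$. Therefore
\begin{equation}\label{bg}
\begin{gathered}
|\beta(y)-\gamma(y)|\le Ce^{-2y},\qquad \beta(y)\ge ce^{-y}\qquad(y\ge0),\\
\beta(y)\ge c(1+|y|)\qquad(y\le0).
\end{gathered}
\end{equation}

\begin{lemma}\label{env}
If $u$ is admissible, then $B\le p^{2/r}e^{-p\beta}$.
\end{lemma}

\begin{proof}
First, $\tau^pV(\tau)\le CS$. In the case \eqref{I} this is Chebyshev's inequality. In the case \eqref{II} it follows from $E(u)\ge2c_0\tau^pV(\tau)|\Omega|^{-\kappa}$, which is obtained in the same way as \eqref{Ibound}. Thus $B\le p^{2/r}e^{-p\ell_1}$.

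Next, $E(u)\ge2(\tau-\tau')^pI(\tau,\tau')$. By \eqref{Ibound} and \eqref{edge},
\[
B(y)\le p^2e^{ph(t)}B(y-t)^\kappa\qquad\text{for all }t>0.
\]
Since $2+2\kappa/r=2/r$, induction based on \eqref{rec} gives $B\le p^{2/r}e^{-p\ell_k}$ for all $k$.
\end{proof}

\medskip
{\bf 4.3.}
From now on $q=p^*-\theta$, $0<\theta\le1$. Define the potential
\[
\Phi_\theta(y)=p\gamma(y)+\theta y-\varphi_\theta,
\]
where the constant $\varphi_\theta$ is chosen so that $\min\Phi_\theta=0$. Put $\Lambda_\theta=\Lambda(\Phi_\theta)$ and $y(\theta)=\ln(p/\theta)$. By \eqref{gam}, $\varphi_\theta=\theta y(\theta)+O(\theta)$ and
\begin{equation}\label{Phi}
\theta(ce^{-y}+y-C)\le\Phi_\theta(y(\theta)+y)\le\theta(Ce^{-y}+y+C).
\end{equation}
Lemma~\ref{tight} now shows that
\begin{equation}\label{Lam}
\Lambda_\theta\ge c,\qquad\text{and}\qquad\Lambda_\theta\to1\ \text{ as }\theta\to0\text{ uniformly in }p.
\end{equation}
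For $u\in\cK$ let $\rho_u(y)=e^{\varphi_\theta-\theta y}B(y)$. According to \eqref{norm}, $\|u\|_q^q=qe^{-\varphi_\theta}\int\rho_u$.

In the rest of this section $\theta\in[\theta_0,1]$ with a fixed $\theta_0>0$. Error terms may depend on $\theta_0$, but they are uniform in $\theta$ and in the functions involved.

We need three reference levels and a damping function:
\[
y_1=\tfrac78\,l,\quad y_2=\tfrac{15}{16}\,l,\quad y_3=\tfrac{31}{32}\,l,\qquad
\omega(y)=l\,\ln\bigl(1+e^{(y_2-y)/4}\bigr).
\]
We have $|\omega'|\le\min\{l,\omega\}/4$. Consequently
\begin{equation}\label{om1}
\omega(y)-\kappa\omega(y-t)\ge
\begin{cases}(1-\sqrt\kappa)\,\omega(y),&t\in W,\\ r\omega(y)-lt,&t>0.\end{cases}
\end{equation}
Moreover, for every fixed $\nu>0$,
\begin{equation}\label{om2}
\int_{-\infty}^{y_1}e^{-\nu\omega}dy=O(p^{-\infty}),\qquad \sup_{y\ge y_3}\omega(y)=o(1).
\end{equation}
For $y\ge y_1$ and $t\in W$, relations \eqref{gam} and \eqref{bg} give
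\begin{equation}\label{shear}
p|\beta(y)-\gamma(y)|+p|\beta(y)-\kappa\beta(y-t)|\le Cp\,(e^{-2y}+\delta e^{-y})=o(1).
\end{equation}
Finally, by \eqref{Phi},
\begin{equation}\label{tails}
e^{-\Phi_\theta}=o(1)\quad\text{uniformly outside }[y_3+1,2l].
\end{equation}

\begin{lemma}\label{down}
For every admissible $u$ there is $b\in\cB$ such that $\|\rho_u-be^{-\Phi_\theta}\|_{L^1}=o(1)$.
\end{lemma}

\begin{proof}
Let $\tilde b=Be^{p\beta-\omega}$ for $y>y_1$ and $\tilde b=p^{2/r}e^{-\omega}$ for $y\le y_1$. This function is integrable. By Lemma~\ref{env}, $\tilde b\ge Be^{p\beta-\omega}$ on the whole line.

Let $t\in W$. If $y>y_1$, then \eqref{om1} and \eqref{shear} give
\[
\tilde b(y)\tilde b(y-t)^{-\kappa}\le(1+o(1))B(y)B(y-t)^{-\kappa}.
\]
If $y\le y_1$, the left-hand side is at most $p^2e^{-(1-\sqrt\kappa)\omega(y)}$. By Lemmas~\ref{rep} and \ref{Sorder} and by \eqref{om2}, $\cE(\tilde b)\le(1+o(1))S$. Hence $b=(1-o(1))\tilde b$ belongs to $\cB$ for a suitable constant factor.

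On $[y_3,\infty)$ we have $\rho_u=(1+o(1))be^{-\Phi_\theta}$ by \eqref{om2} and \eqref{shear}, and $\int be^{-\Phi_\theta}\le1$. The integral of $be^{-\Phi_\theta}$ over $(-\infty,y_3)$ is $o(1)$ by \eqref{tails}. The integral of $\rho_u$ over this half-line is $O(p^{-\infty})$ by Lemma~\ref{env} and \eqref{bg}, because $p\beta\ge cp^{1/32}$ on $[0,y_3]$.
\end{proof}

\medskip
{\bf 4.4.}
The opposite passage requires smoothing, since $e^{-p^*y}b(y)$ need not be monotone.

\begin{lemma}\label{up}
There is an admissible $u$ with $\int\rho_u\ge\Lambda_\theta-o(1)$.
\end{lemma}

\begin{proof}
$1^0$ Choose $b\in\cB$ with $\int be^{-\Phi_\theta}=\Lambda_\theta-o(1)$. Setting $b=0$ for $y>2l$ does not increase $\cE$, so by \eqref{tails} we may assume that $b$ vanishes there. Put $\varrho=p^{-4/5}$ and
\[
g_2(z)=p^{-2/r}e^{-|z|},\qquad g(z)=\max\{(2\varrho)^{-1}e^{-|z|/\varrho},\,g_2(z)\}.
\]
Let $g_1=g$ where $g>g_2$, and $g_1=0$ elsewhere. Then $g_1$ is even, it is supported in $|z|\le C\varrho l$, and $\int g_1=1-o(1)$.

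The convolutions $f=g*b$ and $f_j=g_j*b$ satisfy
\begin{equation}\label{f}
\begin{gathered}
\max\{f_1,f_2\}\le f\le f_1+f_2,\qquad f\le\min\{p,\,p^{1+2/r}f_2\},\\
|(\ln f)'|\le\varrho^{-1},\qquad|(\ln f_2)'|\le1,\qquad f_2(y)\le p^{-2/r}e^{-(y-2l)_+}.
\end{gathered}
\end{equation}
Set $B=fe^{-p\beta-\omega}$. The logarithmic derivative of $e^{-p^*y}B(y)$ is at most
\[
-p^*+\varrho^{-1}+\kappa p^*+l\le-p/2 .
\]
Hence $B$ corresponds to some $u\in\cK$, and $V(e^y)/V(e^{y-t})\le e^{-pt/2}$. In Lemma~\ref{rep} we therefore have $\Psi\le(1-e^{-t})^{-sp}$ for all $t$, and $\Psi=1+o(1)$ for $t\in W$.

$2^0$ Consider the part of $N^{-1}E(u)$ coming from the region $y\ge y_1$, $|t-T|\le\delta/2$. By \eqref{om1}, \eqref{shear} and \eqref{f}, the integrand there is at most
\[
(1+o(1))\,w(t)\bigl(f_1(y)f_1(y-t)^{-\kappa}+Cf_2(y)^r\bigr).
\]
The second term contributes at most $Clp^{-2}=o(S)$.

In the first term we use Jensen's inequality $f_1^{-\kappa}\le(1+o(1))\,g_1*b^{-\kappa}$. Its contribution is then at most
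\[
(1+o(1))\iint\tilde w(t)b(y)b(y-t)^{-\kappa}dt\,dy,
\]
where $\tilde w$ is the convolution of $g_1*g_1$ with the restriction of $w$ to $|t-T|\le\delta/2$. Since $\varrho l=o(\delta)$, the function $\tilde w$ is supported in $W$. Since $p^{3/5}\varrho l=o(1)$, it follows from \eqref{w} that $\tilde w\le(1+o(1))w$. So this region contributes at most $(1+o(1))S$.

$3^0$ By \eqref{om1} and \eqref{f}, for all $y$ and $t$ the integrand is at most
\[
p^Cf_2(y)^re^{-r\omega(y)}\,G(y,t),\qquad G(y,t)=e^{-p\Delta(y,t)}e^{lt}(1-e^{-t})^{-2-sp}.
\]
Here $\int f_2^re^{-r\omega}dy\le Cl$.

Put $k(t)=\kappa t-\ln(1-e^{-t})$. As $\beta>0$ and $\beta(y-t)\le\beta(y)+\kappa t/r$, we have $\Delta\ge k-h_0$. Outside a fixed compact interval $J_0\subset(0,\infty)$ this implies $\Delta\ge1+k/2$, and hence $G\le e^{-p-t}$. For $t\in J_0$ we have $G\le p^Ce^{-p\Delta}$.

The region $y\le y_1$, $t\in J_0$ contributes $O(p^{-\infty})$ by \eqref{Delta} and \eqref{om2}. If $y\ge y_1$, $t\in J_0$ and $|t-T|\ge\delta/2$, then
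\[
p\Delta\ge ph(t)-Cpe^{-y}\ge cp^{1/5}-Cp^{1/8},
\]
so this region contributes $O(p^{-\infty})$ as well. Altogether,
\[
E(u)\le(1+o(1))NS .
\]

$4^0$ By \eqref{norm}, $\|u\|_p^p=p\int fe^{-\omega}e^{p(\ell_1-\beta)}dy$. For $y\le y_1$ we use $\ell_1\le\beta$ and \eqref{om2}. For $y\ge y_1$ we use $e^{p\ell_1}=e^{-\kappa p^*y}$. This gives $\|u\|_p^p=O(p^{-\infty})$.

On $[y_3,\infty)$ we have $\rho_u\ge(1-o(1))f_1e^{-\Phi_\theta}$ and $|\Phi_\theta'|\le Cp^{1/32}$. In view of the size of the support of $g_1$ and of \eqref{tails},
\begin{equation}\label{mass}
\int_{y_3}^\infty\rho_u\ge(1-o(1))\int_{y_3+1}^\infty be^{-\Phi_\theta}=\Lambda_\theta-o(1).
\end{equation}
In the case \eqref{I}, multiplication by a constant $\lambda$ with $\lambda^p=1-o(1)$ makes $u$ admissible. It multiplies $\int\rho_u$ by $\lambda^q=1-o(1)$.

$5^0$ In the case \eqref{II} we first cut $u$ off. Let $R$ be the radius of $\Omega$, let $u_*$ be the value of $u$ at $|x|=R/4$, and let $\zeta(x)=\min\{1,(2-2|x|/R)_+\}$. Put $\tilde u=u$ for $|x|\le R/4$ and $\tilde u=\min\{u,u_*\zeta\}$ for $|x|>R/4$. Then $\tilde u\in\cK$, $\tilde u=0$ outside $\Omega$, and $\tilde u=u$ for $|x|\le R/2$.

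If $|x|,|x'|>R/4$, then
\[
|\tilde u(x)-\tilde u(x')|^p\le|u(x)-u(x')|^p+u_*^p|\zeta(x)-\zeta(x')|^p .
\]
If $|x|\le R/4$ and $|x'|>R/2$, the left-hand side is at most $u(x)^p$. Also $E(\zeta)\le CR^{n-sp}$ and $u_*^pR^n\le C\|u\|_p^p$. Therefore
\[
E(\tilde u)\le E(u)+CR^{-sp}\|u\|_p^p\le E(u)+CN\|u\|_p^p\le(1+o(1))NS.
\]
Since $V(1)\le p$ and $|\Omega|$ grows exponentially with $p$, the cut-off does not change $B(y)$ for $y\ge0$. So \eqref{mass} holds for $\tilde u$, and we normalize as before.
\end{proof}

Lemma~\ref{up} bounds $\int\rho_u$ from below for a maximizer, and Lemma~\ref{down} bounds it from above. Together they give the reduction.

\begin{theorem}\label{red}
Let $\theta_0>0$ be fixed. For each of the problems \eqref{I}, \eqref{II} and every maximizer $u$ with $\theta\in[\theta_0,1]$ there is $b\in\cB$ such that, uniformly as $p\to\infty$,
\begin{equation}\label{near}
\int be^{-\Phi_\theta}dy=\Lambda_\theta-o(1),\qquad\|\rho_u-be^{-\Phi_\theta}\|_{L^1}=o(1).
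\end{equation}
\end{theorem}

\section{Jumps of the ground states}

We first locate the functions $b$ of Theorem~\ref{red} modulo $T$, and then follow them as $\theta$ decreases.

\medskip
{\bf 5.1.}
The corners of the potential attract all the mass.

\begin{proposition}\label{pin}
Let $\theta\in[\theta_0,1]$, $b\in\cB$ and $\int be^{-\Phi_\theta}=\Lambda_\theta-o(1)$. Then the integral of $be^{-\Phi_\theta}$ over the set $\operatorname{dist}(y,\Gamma)\ge T/4$ is $o(1)$.
\end{proposition}

\begin{proof}
It suffices to prove the claim along a subsequence of an arbitrary sequence $p\to\infty$. Move the origin to the point $jT$ closest to $l$; this preserves $\Gamma$. We may assume that $p\kappa^j\to z>0$, that $\theta\to\theta_\infty>0$, that $\Lambda_\theta\to\Lambda>0$, and that $b\,dy$ converges vaguely to a finite measure $\nu$.

By \eqref{gam} and \eqref{Phi}, $e^{-\Phi_\theta}$ converges uniformly to a function $e^{-\Phi}$ vanishing at infinity, where $\Phi=z\gamma+\theta_\infty y+\mathrm{const}$. Hence $\mu=\Lambda^{-1}e^{-\Phi}\nu$ is a probability measure. It is the weak limit of the normalized measures $be^{-\Phi_\theta}dy$. Since $\cB$ is translation invariant,
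\begin{equation}\label{trans}
\int e^{-\Phi(y+\xi)}d\nu(y)\le\Lambda\qquad\text{for all }\xi\in\R .
\end{equation}

Apply Lemma~\ref{loc} to $\chi=\frac12+\frac14\cos(2\pi y/T)$ and to $\chi=\frac12+\frac14\sin(2\pi y/T)$. These functions have period $T$, so we may take $\eps=C\delta$. In the limit $D(\chi,\mu)=1$, and both functions are constant $\mu$-almost everywhere. Thus $\nu$ is carried by a single progression $y_0+T\Z$.

Now integrate \eqref{Jen} against $b$ over a small neighbourhood of a point $y$ and use $\cE(b)\le C\sigma^\kappa$. Letting $p\to\infty$ and then shrinking the neighbourhood, we obtain
\[
\nu(\{y\})\le C\,\nu(\{y-T\})^\kappa .
\]
So $\nu$ has at least two atoms.

Suppose that $y_0\notin\Gamma$. For small $\xi>0$, the function $\Phi$ is affine on the $\xi$-neighbourhood of each point of $y_0+T\Z$. Adding the inequalities \eqref{trans} for $\xi$ and $-\xi$ gives
\[
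\int\cosh\bigl(\xi\Phi'(y)\bigr)\,d\mu(y)\le1 .
\]
Hence $\Phi'$ vanishes at every atom. But $\Phi'$ takes different values at different points of the progression. This contradiction shows that $\mu$ is carried by $\Gamma$.
\end{proof}

\medskip
{\bf 5.2.}
Given a level $Y$, consider the part of the $L^q$ mass which lies above it:
\[
m(u)=\|u\|_q^{-q}\int_{\R^n}(u^q-e^{qY})_+\,dx=\Bigl(\int_\R\rho_u\Bigr)^{-1}\int_Y^\infty\rho_u .
\]
By dominated convergence, $m$ is continuous on the compact set of pairs $(q,u)$ described in subsection~4.1. Let $a$ be the constant of Proposition~\ref{front}.

\begin{proposition}\label{gap}
For every sufficiently small $\theta_2>0$ there is $\theta_1\in(0,\theta_2)$ with the following property. For all large $p$ one can choose $Y$ so that every maximizer satisfies

$1^0$ $m(u)<2a$ if $\theta=\theta_2$;

$2^0$ $m(u)>2a$ if $\theta=\theta_1$;

$3^0$ $m(u)\ne2a$ if $\theta\in[\theta_1,\theta_2]$.
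\end{proposition}

\begin{proof}
By \eqref{Lam} we may assume that $\Lambda_\theta\ge1-a/4$ for all $\theta\le\theta_2$. By \eqref{Phi} there is $L_0$, independent of $p$, such that $e^{-\Phi_{\theta_2}}\le a$ on $[y(\theta_2)+L_0,\infty)$. Choose $Y\in\Gamma+T/2$ with
\[
L_0\le Y-y(\theta_2)\le L_0+T .
\]

If $y\le Y$, then $y-y(\theta)\le\ln(\theta/\theta_2)+L_0+T$. So for all sufficiently small $\theta$, the lower bound in \eqref{Phi} gives
\[
\Phi_\theta(y)\ge\tfrac c2\,\theta e^{y(\theta)-y}\ge\eta:=\tfrac c2\,\theta_2e^{-L_0-T}\qquad(y\le Y).
\]
The number $\eta$ depends neither on $\theta$ nor on $p$. Using \eqref{Lam}, fix $\theta_1$ for which this bound holds and $1-\Lambda_{\theta_1}\le(1-e^{-\eta})/4$.

Apply Theorem~\ref{red} with $\theta_0=\theta_1$. For a maximizer $u$ and the corresponding function $b$,
\[
m(u)=\Lambda_\theta^{-1}\int_Y^\infty be^{-\Phi_\theta}+o(1),\qquad
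\int b\,(1-e^{-\Phi_\theta})\le1-\Lambda_\theta+o(1).
\]
For $\theta=\theta_2$, the first relation gives $m(u)\le a/\Lambda_{\theta_2}+o(1)$, which proves $1^0$. For $\theta=\theta_1$, the second gives $\int_{-\infty}^Yb\le1/4+o(1)$. Hence $m(u)\ge1/2$, which proves $2^0$.

Finally, suppose that $m(u)=2a$ for some $\theta\in[\theta_1,\theta_2]$. We have $\int b\ge\Lambda_\theta-o(1)\ge1-a$ and
\[
\|b-\Lambda_\theta^{-1}be^{-\Phi_\theta}\|_{L^1}\le2(1-\Lambda_\theta)+o(1)\le a/2+o(1).
\]
Therefore $\int_Y^\infty b\le3a$. The point $Y$ lies halfway between two corners, so by Proposition~\ref{pin} the interval $[Y,Y+2\delta]$ carries only $o(1)$ of $be^{-\Phi_\theta}$. Consequently
\[
\int_{Y+2\delta}^\infty b\ge3a/2-o(1)\ge a .
\]
Thus \eqref{forb} holds, contrary to Proposition~\ref{front}.
\end{proof}

\medskip
{\bf 5.3.}
Fix a large $p$. Consider the set of $\theta\in[\theta_1,\theta_2]$ for which some maximizer has $m\le2a$, and the set of those for which some maximizer has $m\ge2a$. Both sets are closed by compactness. They cover the interval, and neither is empty by $1^0$ and $2^0$. So they have a common point. By $3^0$, for this $\theta$ there are maximizers $u_1,u_2$ with
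\[
m(u_1)<2a<m(u_2).
\]
In particular, $u_1\ne u_2$. The argument can be repeated with $\theta_1/2$ in place of $\theta_2$. After $k$ steps we get $k$ disjoint intervals, independent of $p$, each of which contains such a value of $\theta$ for all large $p$.

By subsection~4.1, $u_1$ and $u_2$ yield two different ground states in $\cK$. These are positive in $\R^n$, respectively in $\Omega$. Indeed, otherwise one of them would vanish on an open subset of the domain. A nonnegative test function $\phi\not\equiv0$ supported there would give
\[
\iint u(x')^{p-1}\phi(x)|x-x'|^{-n-sp}\,dx\,dx'=0,
\]
which is impossible.

The two ground states are not related by a symmetry of \eqref{GN}. In the case \eqref{II} they have the same $L^q$ norm, so they are not proportional. In the case \eqref{I}, the quotient of $u(\lambda\,\cdot)$ has exactly one minimum point in $\lambda>0$, which excludes dilations. Constant factors are excluded by the $L^q$ norm, and translations by radial monotonicity.

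This completes the proof of our main result.

\begin{theorem}\label{main}
Let $n\ge1$ and $k\ge1$ be integers, and let $0<\kappa<1$. There is $p_0=p_0(n,\kappa,k)$ such that the following holds for all $p\ge p_0$ and $s=\kappa n/p$. For each of the problems \eqref{I} and \eqref{II} there are at least $k$ exponents $q\in(p^*-1,p^*)$ for which the problem has two different positive, radial, nonincreasing ground states. For these exponents the corresponding inequality \eqref{GN} has two optimizers which cannot be obtained from each other by constant factors, translations and dilations.
\end{theorem}

Proposition~\ref{gap} also shows that no continuous curve of maximizers joins $\theta=\theta_1$ to $\theta=\theta_2$. Thus, for large $p$, ground states cannot be continued in the exponent $q$ across this interval.

\begin{thebibliography}{99}

\bibitem{AY} Adimurthi and S.~L.~Yadava, \emph{An elementary proof of the uniqueness of positive radial solutions of a quasilinear Dirichlet problem}, Arch. Rational Mech. Anal. {\bf127} (1994), 219--229.

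\bibitem{AL} F.~J.~Almgren and E.~H.~Lieb, \emph{Symmetric decreasing rearrangement is sometimes continuous}, J. Amer. Math. Soc. {\bf2} (1989), 683--773.

\bibitem{AT} C.~J.~Amick and J.~F.~Toland, \emph{Uniqueness and related analytic properties for the Benjamin--Ono equation}, Acta Math. {\bf167} (1991), 107--126.

\bibitem{BL} L.~Brasco and E.~Lindgren, \emph{Uniqueness of extremals for some sharp Poincar\'e--Sobolev constants}, Trans. Amer. Math. Soc. {\bf376} (2023).

\bibitem{Da} E.~N.~Dancer, \emph{The effect of domain shape on the number of positive solutions of certain nonlinear equations}, J. Differential Equations {\bf74} (1988), 120--156.

\bibitem{DDG} J.~D\'avila, M.~del~Pino and I.~Guerra, \emph{Non-uniqueness of positive ground states of non-linear Schr\"odinger equations}, Proc. London Math. Soc. {\bf106} (2013), 318--344.

\bibitem{DMIS} F.~De~Marchis, I.~Ianni and A.~Salda\~na, \emph{Asymptotic analysis and uniqueness of positive solutions to slightly subcritical fractional problems in symmetric domains}, arXiv:2611.28503.

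\bibitem{DIS} A.~Dieb, I.~Ianni and A.~Salda\~na, \emph{Uniqueness and nondegeneracy of least-energy solutions to fractional Dirichlet problems}, preprint (2023).

\bibitem{DPV} E.~Di~Nezza, G.~Palatucci and E.~Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. {\bf136} (2012), 521--573.

\bibitem{FW} M.~M.~Fall and T.~Weth, \emph{Second radial eigenfunctions to a fractional Dirichlet problem and uniqueness for a semilinear equation}, preprint (2024).

\bibitem{FL} R.~L.~Frank and E.~Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. {\bf210} (2013), 261--318.

\bibitem{FLS} R.~L.~Frank, E.~Lenzmann and L.~Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. {\bf69} (2016), 1671--1726.

\bibitem{FS} R.~L.~Frank and R.~Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. {\bf255} (2008), 3407--3430.

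\bibitem{GNN} B.~Gidas, W.-M.~Ni and L.~Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. {\bf68} (1979), 209--243.

\bibitem{KC} Yu.~S.~Kivshar and D.~K.~Campbell, \emph{Peierls--Nabarro potential barrier for highly localized nonlinear modes}, Phys. Rev. E {\bf48} (1993), 3077--3081.

\bibitem{Kw} M.~K.~Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. {\bf105} (1989), 243--266.

\bibitem{LL} E.~Lindgren and P.~Lindqvist, \emph{Fractional eigenvalues}, Calc. Var. Partial Differential Equations {\bf49} (2014), 795--826.

\bibitem{Li} P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part~1}, Rev. Mat. Iberoamericana {\bf1} (1985), 145--201.

\bibitem{MS} S.~Mosconi and M.~Squassina, \emph{Recent progresses in the theory of nonlinear nonlocal problems}, arXiv:1610.00025.

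\bibitem{SV} O.~Savin and E.~Valdinoci, \emph{Density estimates for a nonlocal variational model via the Sobolev inequality}, SIAM J. Math. Anal. {\bf43} (2011), 2675--2687.

\bibitem{ST} J.~Serrin and M.~Tang, \emph{Uniqueness of ground states for quasilinear elliptic equations}, Indiana Univ. Math. J. {\bf49} (2000), 897--923.

\end{thebibliography}

\end{document}
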